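\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[A Maximal Diameter Theorem in Finsler Geometry]
{Necessary and Sufficient Conditions for a Maximal Diameter Theorem in Finsler Geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Toponogov's maximal diameter theorem for Finsler manifolds, with no hypothesis on the $S$--curvature or the tangent curvature: a complete reversible Finsler manifold with flag curvature $K\geq 1$ and diameter $\pi$ is the round sphere. For irreversible metrics we give a necessary and sufficient condition on the distance function for the manifold to be a sphere with $K\equiv1$, and we show that maximal diameter alone is not enough. We also prove that every forward complete Finsler $n$--manifold with $\Ric\geq n-1$ and diameter $\pi$ is diffeomorphic to the standard sphere.
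\end{abstract}

\maketitle

\section{Introduction}

Let $(M,F)$ be a connected, forward complete Finsler manifold of dimension $n\geq2$, and let $d$ be its distance function, which need not be symmetric. If $\Ric\geq n-1$, and in particular if the flag curvature satisfies $K\geq1$, then $M$ is compact and its diameter is at most $\pi$ \cite{Au,BCS}. Among Riemannian manifolds only the unit sphere attains this bound, by Toponogov \cite{To} when $K\geq 1$ and by Cheng \cite{Ch} when $\Ric\geq n-1$. The maximal diameter problem asks what equality means for a general $F$.

The usual Riemannian proofs compare triangles or volumes. In Finsler geometry the known triangle comparisons require control of the tangent curvature \cite{KOT,Ko}, and the Bishop--Gromov comparison requires a measure with controlled $S$--curvature or weighted Ricci curvature \cite{Sh,O1}. The known maximal diameter theorems inherit such hypotheses. Kim and Yim \cite{KY} proved that a reversible metric with $\Ric\geq n-1$, diameter $\pi$ and vanishing $S$--curvature is round. Yin and He \cite{YH} dropped reversibility, kept $S=0$, and concluded that $K\equiv1$ and that $M$ is homeomorphic to a sphere. See also \cite{O3}. These are real restrictions, since a Finsler manifold need not carry any measure with $S=0$ \cite[Section 2.2]{O2}. To our knowledge, the problem under a curvature bound alone has been open even for reversible metrics on surfaces. In this paper we solve it for flag curvature, and we determine the diffeomorphism type for Ricci curvature.

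Our first step takes its viewpoint and terminology from the work of Hebda and Ikeda \cite{HI} on Riemannian triangle comparison. They use curvature only through the Hessian of a distance function along its own geodesics, which they call radial attraction, and they study the manifold through a reference map made of two distance functions. This suits Finsler geometry, where the radial Hessian needs no choice of measure. Our volume argument resembles the last step of their Maximal Radius Theorem, in which an endpoint map that does not expand, and that cannot lose volume, is forced to be an isometry. Here the endpoint map is the geodesic flow at time $\pi$, and the volume is the Liouville measure.

One piece of terminology is needed to state the main result.

\begin{definition}
A \emph{chain of antipodes} is an infinite sequence $p_0,p_1,p_2,\dots$ of points of $M$, not necessarily distinct, such that $d(p_i,p_{i+1})=\pi$ for all $i$.
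\end{definition}

\begin{remark}
If $d(p,q)=d(q,p)=\pi$, then $p,q,p,q,\dots$ is a chain of antipodes. So a compact reversible Finsler manifold of diameter $\pi$ always has one.
\end{remark}

\begin{theorem}\label{t:main}
Let $(M,F)$ be a connected, forward complete Finsler manifold of dimension $n\geq 2$ with $K\geq1$. Then $M$ is simply connected with $K\equiv1$ if and only if it contains a chain of antipodes.

Furthermore, if $F$ is reversible and has diameter $\pi$, then $(M,F)$ is isometric to the Riemannian unit sphere.
\end{theorem}

\begin{remark}
(i) The necessity of the condition is known \cite[Chapter 18]{Sh}. The new part is sufficiency. (ii) The last assertion follows from the first by the theorem of Kim and Min \cite{KM}, due to Bryant \cite{Br} for $n=2$, that a complete reversible Finsler metric with $K\equiv1$ is Riemannian. (iii) The chain cannot be replaced by a single pair. In every dimension, Proposition \ref{p:example} gives an irreversible metric with $K\geq1$ and diameter $\pi$ whose flag curvature is not constant. Thus the conclusion $K\equiv1$ of \cite{YH} fails if the hypothesis $S=0$ is simply deleted.
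\end{remark}

A single pair does determine the smooth structure, even under a Ricci bound.

\begin{theorem}[Differentiable Sphere Theorem]\label{t:sphere}
Let $(M,F)$ be a connected, forward complete Finsler manifold of dimension $n\geq 2$ with $\Ric\geq n-1$. Suppose that $d(p,q)=\pi$. Then every unit speed geodesic $\gamma$ from $p$ reaches $q$ at time $\pi$, and the map $\gamma'(0)\mapsto\gamma'(\pi)$ is the restriction of a linear isometry between the Minkowski spaces $T_pM$ and $T_qM$. Moreover, $M$ is diffeomorphic to the standard sphere $S^n$.
\end{theorem}

We do not decide whether a reversible metric with $\Ric\geq n-1$ and diameter $\pi$ must be round when $n\geq3$.

In Section 2 we show that a pair of points at distance $\pi$ forces the image of the reference map into a segment. This determines the curvature only along the geodesics joining the pair. In the Riemannian case that would determine the metric, but here it concerns just one direction in each tangent space. The remaining directions are reached in Section 3, where the wave fronts at time $\pi$ of nearby points are shown to be convex. Section 4 derives from this a comparison theorem for hinges with a side of length $\pi$, and Section 5 proves Theorem \ref{t:main}. Section 6 contains the examples, and Section 7 the proof of Theorem \ref{t:sphere}.

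\section{The Reference Map}

\subsection{Notation}
We use \cite{BCS,Sh} as general references. The function $F$ is positively homogeneous and smooth off the zero section, and its fundamental tensor $g_v$ is positive definite. Let $SM$ be the unit sphere bundle, $\gamma_v$ the geodesic with initial vector $v$, and $\varphi_t$ the geodesic flow on $SM$. The flow preserves the Liouville measure, which is smooth and positive.

Put $\xi_v=g_v(v,\cdot)$, and let $F^*$ be the dual norm. The map $v\mapsto \xi_v$ is a diffeomorphism from $S_xM$ onto the dual unit sphere. For unit vectors $v,w$ one has $\xi_v(w)\leq1$, with equality only if $v=w$. For a smooth family of unit speed geodesics $\gamma:[0,T]\to M$ from $x$ to $y$, with $x$, $y$ and $T$ all varying, the first variation formula reads
\begin{equation}\label{e:first}
\xi_{\gamma'(T)}(\delta y)=\xi_{\gamma'(0)}(\delta x)+\delta T .
\end{equation}

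Along a unit speed geodesic $\gamma$, choose a parallel $g_{\gamma'}$--orthonormal frame of $\ker\xi_{\gamma'}$. The equation for normal Jacobi fields becomes $J''+RJ=0$, where $R(t)$ is a symmetric matrix of size $n-1$. The hypothesis $K\geq1$ says that $R\geq I$, and $\Ric=\tr R$. For a constant unit vector $E$, the index form on $[0,\pi]$ takes on the field $(\sin t)E$ the value
\begin{equation}\label{e:index}
\int_0^\pi\big(1-\langle RE,E\rangle\big)\sin^2t\,dt .
\end{equation}

\begin{lemma}\label{l:index}
If $\tr R\geq n-1$ and there is no conjugate point in $(0,\pi)$, then $R=I$ on $[0,\pi]$.
\end{lemma}

\begin{proof}
The index form is nonnegative, while the sum of \eqref{e:index} over an orthonormal basis is nonpositive. Hence each basis field $(\sin t)E$ lies in the null space of the index form. It is therefore a Jacobi field, and $RE=E$.
\end{proof}

\begin{definition}
A point $x$ is a \emph{pole} if $R=I$ along $\gamma_v|[0,\pi]$ for every $v\in S_xM$. The set of poles is denoted by $Z$.
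\end{definition}

The set $Z$ is closed. At a pole $x$, all normal Jacobi fields vanishing at time $0$ vanish at time $\pi$. So $\gamma_v(\pi)$ is a point $A(x)$ that does not depend on $v$, and $A:Z\to M$ is continuous. The restriction
\[
\Psi_x=\varphi_\pi|S_xM:\ S_xM\longrightarrow S_{A(x)}M
\]
is an embedding between closed connected manifolds of the same dimension. Hence it is a diffeomorphism.

\subsection{Radial attraction}
Let $u$ be a smooth function on an open set with $F^*(du)=1$, and let $V$ be the unit vector field with $\xi_V=du$. The integral curves of $V$ are geodesics of both $F$ and the Riemannian metric $g_V$, and the two metrics have the same Jacobi operator along them \cite[Section 6.2]{Sh}. Also $V$ is the $g_V$--gradient of $u$. We define the \emph{mean radial attraction} $\mathcal Mu$ to be the trace of the Hessian of $u$ in the metric $g_V$. The Riemannian Riccati equation gives
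\begin{equation}\label{e:riccati}
V(\mathcal Mu)+\frac{(\mathcal Mu)^2}{n-1}+\Ric(V)\leq0 .
\end{equation}

\begin{lemma}\label{l:elliptic}
In a chart, $\mathcal Mu=a^{ij}(x,du)\,u_{ij}+b(x,du)$. Here $a^{ij}$ and $b$ are smooth off the zero section and independent of $u$, and $(a^{ij})$ is positive definite.
\end{lemma}

\begin{proof}
With $H=\frac12(F^*)^2$ we have $V^i=H_{\xi_i}(x,du)$. Thus
\[
\mathcal Mu=\operatorname{div}_{g_V}V=H_{\xi_i\xi_j}u_{ij}+H_{x^i\xi_i}+V\big(\log\sqrt{\det g_V}\,\big).
\]
The last term is the derivative of $\log\sqrt{\det g_{\gamma'(t)}}$ along the geodesic $\gamma$ with $\gamma'(0)=V(x)$. It is therefore a smooth function of $(x,du)$.
\end{proof}

\subsection{The edge of the reference space}
Suppose that $d(p,q)=\pi$. Following \cite{HI}, consider the reference map
\[
\Phi(x)=\big(d(p,x),\,d(x,q)\big).
\]
Its image lies in the half plane where the coordinates have sum at least $\pi$. Radial Hessians from $p$ and from $q$ are taken in different osculating metrics, but the two metrics agree at points that $\Phi$ maps to the edge of this half plane. This permits a maximum principle argument of the kind familiar from \cite{EH} and, in the weighted Finsler setting, from \cite{O2}.

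\begin{proposition}\label{p:edge}
Suppose that $\Ric\geq n-1$ and $d(p,q)=\pi$. Then $d(p,x)+d(x,q)=\pi$ for all $x\in M$. Every geodesic from $p$ minimizes on $[0,\pi]$, the point $p$ is a pole, and $A(p)=q$. In particular $M$ is homeomorphic to a sphere.
\end{proposition}

\begin{proof}
Put $u=\pi-d(\cdot,q)$ and $w=d(p,\cdot)$, so that $e=w-u\geq0$. The zero set of $e$ in $M\setminus\{p,q\}$ is nonempty and relatively closed. Let $x_0$ belong to it. Then $x_0$ is an interior point of a minimizing geodesic from $p$ to $q$. So $u$ and $w$ are smooth near $x_0$, with values in $(0,\pi)$, and $du=dw$ at $x_0$.

Let $x$ be near $x_0$. The function $w$ is smooth along the minimizing geodesic from $p$ to $x$, except at $p$. By \eqref{e:riccati}, the function $\operatorname{arccot}(\mathcal Mw/(n-1))\in(0,\pi)$ has derivative at least $1$ along this geodesic. Hence its value at $x$ is at least $w(x)$. The same reasoning along the geodesic from $x$ to $q$ shows that $\operatorname{arccot}(\mathcal Mu/(n-1))\leq u$ at $x$. Therefore
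\[
\mathcal Mw-\mathcal Mu\leq(n-1)(\cot w-\cot u)\leq0 .
\]
By Lemma \ref{l:elliptic} and the mean value theorem, the left side equals $a^{ij}(x,dw)e_{ij}+c^ie_i$ near $x_0$, with bounded coefficients $c^i$. Hopf's maximum principle \cite[Theorem 3.5]{GT} shows that $e=0$ near $x_0$. Since $M\setminus\{p,q\}$ is connected, $e\equiv0$.

Consequently a short initial segment of any geodesic from $p$ extends to a minimizing geodesic from $p$ to $q$. So every geodesic from $p$ minimizes on $[0,\pi]$ and ends at $q$, and $p\in Z$ by Lemma \ref{l:index}. The map $(t,v)\mapsto\gamma_v(t)$ identifies $M$ with the suspension of $S_pM$.
\end{proof}

\section{Wave Fronts}

\subsection{Support functions}
Let $M$ be compact. Fix a pole $x_*$, and identify a neighborhood of $A(x_*)$ with a ball in $\mathbf R^n$ centered at $A(x_*)=0$. For $(x,T)$ near $(x_*,\pi)$, the \emph{front}
\[
\Sigma_{x,T}=\{\gamma_v(T):v\in S_xM\}
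\]
lies in this ball. Let $\eta(v)\in(\mathbf R^n)^*$ be the covector $\xi_{\gamma_v'(T)}$ written in these coordinates. The map $v\mapsto\eta(v)/|\eta(v)|$ is a diffeomorphism onto the unit sphere when $(x,T)=(x_*,\pi)$, because $\Psi_{x_*}$ is a diffeomorphism. It remains one for $(x,T)$ nearby.

Thus each $\eta\neq0$ can be written uniquely as $\lambda\,\eta(v)$ with $\lambda>0$ and $v\in S_xM$. Define
\[
y_{x,T}(\eta)=\gamma_v(T),\qquad h_{x,T}(\eta)=\eta\cdot y_{x,T}(\eta).
\]
These are smooth in $(x,T,\eta)$, and $h_{x,T}$ is positively homogeneous of degree one. By \eqref{e:first},
\begin{equation}\label{e:dh}
\nabla_\eta h_{x,T}=y_{x,T},\qquad
\delta h_{x,T}(\eta)=\lambda\big(\xi_v(\delta x)+\delta T\big)\quad\text{for fixed }\eta .
\end{equation}

\subsection{Jacobi fields}
Along $\gamma_v$, let $Y$ be the matrix solution of $Y''+RY=0$ with $Y(0)=0$ and $Y'(0)=I$. Put $B=Y(Y')^{-1}$, which is symmetric wherever it is defined. When $x=x_*$ we have $Y=(\sin t)I$ on $[0,\pi]$. By continuity, the following hold for all $v\in S_xM$ once $(x,T)$ is close enough to $(x_*,\pi)$:
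\begin{enumerate}
\item[(a)] $Y$ is invertible on $(0,3\pi/4]$, and $Y'$ is invertible on $[3\pi/4,T]$;
\item[(b)] $B(3\pi/4)$ is negative definite;
\item[(c)] $|B(T)|$ is as small as we please.
\end{enumerate}

A variation of $v$ in $S_xM$ produces a normal Jacobi field $J$ with $J(0)=0$. If $b=J'(T)$ is its covariant derivative at time $T$, then $\delta y=J(T)=B(T)b$. Differentiating $\eta(v)$ in coordinates gives
\[
\delta\eta=g_{\gamma_v'(T)}(b,\cdot)+\Theta(J(T),\cdot),
\]
where the bilinear form $\Theta$ is a smooth function of $\gamma_v'(T)$. Since $\delta y=D^2h_{x,T}\,\delta\eta$, we obtain
\begin{equation}\label{e:hess}
D^2h_{x,T}(\delta\eta,\delta\eta)=\langle b,B(T)b\rangle+\Theta\big(B(T)b,B(T)b\big)
\end{equation}
at the point $\eta(v)$. The covectors $\delta\eta$, together with $\eta(v)$, span $(\mathbf R^n)^*$. Also $\eta(v)$ lies in the kernel of $D^2h_{x,T}$.

\begin{proposition}\label{p:convex}
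Assume that $K\geq1$. Let $(x,T)$ be sufficiently close to $(x_*,\pi)$, with $T\geq\pi$. Then $h_{x,T}$ is the support function of a compact convex set $C_{x,T}\subset\mathbf R^n$ whose boundary is $\Sigma_{x,T}$. This set is a point or has nonempty interior. If $C_{x,\pi}$ is a point, then $x$ is a pole.
\end{proposition}

\begin{proof}
On $[3\pi/4,T]$ we have $B'=I+BRB\geq I$, so the eigenvalues of $B$ strictly increase. By (a), the conjugate points in $(0,T]$ are the zeros of these eigenvalues, with the same multiplicities. By \eqref{e:index}, the index form on $[0,\pi]$ is nonpositive on a space of dimension $n-1$. The Morse index theorem then gives at least $n-1$ conjugate points in $(0,\pi]$, counted with multiplicity. Each of the $n-1$ eigenvalues vanishes at most once, so all of them have reached zero by time $\pi$. Thus $B(T)\geq0$.

It follows that $|B(T)b|^2\leq|B(T)|\,\langle b,B(T)b\rangle$. By (c), the first term on the right of \eqref{e:hess} dominates the second. Hence $D^2h_{x,T}\geq0$, and $h_{x,T}$ is the support function of a compact convex set.

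Because $h_{x,T}$ is differentiable, the face of this set with outer normal $\eta$ is the single point $\nabla h_{x,T}(\eta)=y_{x,T}(\eta)$. Its boundary is therefore $\Sigma_{x,T}$. A convex set with empty interior is one of its own faces, so in that case it is a point.

Finally, if $C_{x,\pi}$ is a point, then $B(\pi)=0$ for every $v\in S_xM$. Since the eigenvalues strictly increase, there is no conjugate point in $(0,\pi)$, and Lemma \ref{l:index} applies.
\end{proof}

\section{Triangle Comparison}

Consider a hinge with vertex $x$, one side of which has length $\pi$, while the other is short and ends at a pole $x_0$. On the unit sphere, the far end of the long side lies at distance exactly $d(x_0,x)$ from the antipode of $x_0$. The next result is the corresponding inequality, with its case of equality.

\begin{proposition}\label{p:hinge}
Assume that $K\geq1$. There exists $\delta>0$ such that, whenever $x_0\in Z$ and $d(x_0,x)<\delta$,
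\begin{equation}\label{e:hinge}
d\big(A(x_0),\gamma_v(\pi)\big)\leq d(x_0,x)\qquad\text{for all }v\in S_xM .
\end{equation}
If equality holds for all $v\in S_xM$, then $x\in Z$.
\end{proposition}

\begin{proof}
Since $Z$ is compact, it suffices to find $\delta$ for the poles $x_0$ near a given pole $x_*$. We use the chart of Section 3. Put $\epsilon=d(x_0,x)$, which we may assume to be positive. Let $\sigma:[0,\epsilon]\to M$ be a unit speed minimizing geodesic from $x_0$ to $x$. For small $\delta$, Proposition \ref{p:convex} applies to all of the functions
\[
h_t=h_{\sigma(t),\,\pi+\epsilon-t},\qquad 0\leq t\leq\epsilon .
\]
By \eqref{e:dh},
\[
\partial_th_t(\eta)=\lambda\big(\xi_v(\sigma'(t))-1\big)\leq0,
\]
and the inequality is strict unless $v=\sigma'(t)$. Hence $C_{x,\pi}$ is a proper subset of $C_{x_0,\pi+\epsilon}$.

At time $\pi$ the geodesics from $x_0$ pass through $A(x_0)$, and they do so in every direction. For $\epsilon$ less than the injectivity radius, $\Sigma_{x_0,\pi+\epsilon}$ is thus the sphere $\{y:d(A(x_0),y)=\epsilon\}$. The convex body $C_{x_0,\pi+\epsilon}$ that it bounds in the chart is the closed ball $\{y:d(A(x_0),y)\leq\epsilon\}$. Since $\gamma_v(\pi)\in C_{x,\pi}$, this proves \eqref{e:hinge}.

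If equality holds for all $v$, then $\partial C_{x,\pi}\subset\partial C_{x_0,\pi+\epsilon}$. Were the interior of $C_{x,\pi}$ nonempty, it would be open and closed in the interior of $C_{x_0,\pi+\epsilon}$, and the two sets would coincide. They do not. By Proposition \ref{p:convex}, $C_{x,\pi}$ is a point and $x\in Z$.
\end{proof}

\section{Constant Curvature}

The Liouville measure now turns \eqref{e:hinge} into an equality.

\begin{proposition}\label{p:onepoint}
Assume that $K\geq1$, and that $R=I$ along $\gamma_v|[0,\infty)$ for all unit vectors $v$ at some one point of $M$. Then $K\equiv1$.
\end{proposition}

\begin{proof}
Let $W$ be the set of all points with this property. Equivalently, $x\in W$ when $x,A(x),A(A(x)),\dots$ are all poles. The set $W$ is nonempty and compact, and $A(W)\subset W$. Put
\[
\rho(x)=\min_{w\in W}d(w,x),
\]
and regard $\rho$ also as a function on $SM$. Let $U\subset SM$ be the open set where $\rho<\delta$, with $\delta$ as in Proposition \ref{p:hinge}.

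Let $v\in U$ have foot point $x$, and choose $w\in W$ with $d(w,x)=\rho(x)$. Then
\begin{equation}\label{e:rho}
\rho(\varphi_\pi v)\leq d\big(A(w),\gamma_v(\pi)\big)\leq d(w,x)=\rho(v).
\end{equation}
In particular $\varphi_\pi(U)\subset U$. As $\varphi_\pi$ preserves the finite Liouville measure, $\varphi_\pi(U)$ has full measure in $U$. Hence
\[
\int_U\rho\circ\varphi_\pi=\int_{\varphi_\pi(U)}\rho=\int_U\rho .
\]
By continuity, equality holds throughout \eqref{e:rho} for every $v\in U$.

The equality case of Proposition \ref{p:hinge} shows that each $x$ with $\rho(x)<\delta$ is a pole. Moreover $\rho(A(x))=\rho(x)<\delta$, so the argument can be repeated, and $x\in W$. Thus $W$ is open as well as closed, and $W=M$.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}}
Suppose that $p_0,p_1,\dots$ is a chain of antipodes. By Proposition \ref{p:edge}, $M$ is simply connected, each $p_i$ is a pole, and $A(p_i)=p_{i+1}$. Hence $R=I$ along every geodesic from $p_0$ for all positive time, and $K\equiv1$ by Proposition \ref{p:onepoint}.

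Conversely, suppose that $M$ is simply connected and $K\equiv1$. Then every point $x$ is a pole. The map $(t,v)\mapsto\gamma_v(t)$ on $[0,\pi]\times S_xM$ induces a map from the suspension of $S_xM$ to $M$. This map is a local homeomorphism, because there are no conjugate points in $(0,\pi)$ and $\Psi_x$ is a diffeomorphism. It is therefore a covering, and hence a homeomorphism. So no geodesic from $x$ reaches $A(x)$ before time $\pi$, which means that $d(x,A(x))=\pi$. The iterates of $A$ give a chain of antipodes.

If $F$ is reversible and has diameter $\pi$, then a chain exists, so $M$ is simply connected and $K\equiv1$. By \cite{KM}, $F$ is Riemannian, and $(M,F)$ is the unit sphere. \qed

\section{Examples}

\subsection{The Katok metrics}
Zermelo navigation on the unit sphere under a nonzero Killing field of norm less than one gives an irreversible metric with $K\equiv1$ \cite{BRS}. So reversibility cannot be dropped from the last assertion of Theorem \ref{t:main}. The geodesics are great circles carried along by the flow of the field \cite{Ro}. For $c$ times the unit Hopf field on $S^{2k+1}\subset\mathbf C^{k+1}$, this gives $A(x)=-e^{i\pi c}x$. When $c$ is irrational no chain of antipodes closes up, which is the reason for allowing infinite chains.

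\subsection{Maximal diameter without constant curvature}
The next metrics are obtained from Busemann's integral geometric construction \cite{Bu}.

\begin{proposition}\label{p:example}
For every $n\geq2$ there are smooth Finsler metrics on $S^n$, arbitrarily close to the round metric, with $K\geq1$, diameter $\pi$, and $K\not\equiv1$.
\end{proposition}

\begin{proof}
Fix $p\in S^n\subset\mathbf R^{n+1}$, and put $z(u)=\langle u,p\rangle$ and $a=1/(n+1)$. Define a smooth function $m:S^n\to[0,1]$ by $m=ze^{-a/z}$ where $z>0$, and $m=0$ elsewhere. Where $z>0$, its spherical Laplacian is
\[
\Delta m=\Big(\frac{a^2(1-z^2)}{z^4}-n-\frac{na}z\Big)m .
\]
If $z\geq a$, then $na/z\leq n$. If $z<a$, then $a^2(1-z^2)/z^4\geq(a^{-2}-1)\,a/z\geq na/z$. In both cases
\begin{equation}\label{e:m}
\Delta m+2(n+1)m\geq2m .
\end{equation}
For $v\in T_xS^n$ set
\[
G(x,v)=\int_{S^n\cap x^\perp}m(u)\,\langle u,v\rangle_+\,du,\qquad F(x,v)=|v|-\epsilon\, G(x,v).
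\]
Writing the integral in an orthonormal frame adapted to $x$ and $v$ shows that $G$ is smooth for $v\neq0$. So $F$ is a Finsler metric for small $\epsilon>0$.

If $m$ were replaced by $1$, then $G$ would be $c_n|v|$ for a constant $c_n>0$. By the area formula, the $F$--length of a curve $c$ is therefore $\int_{S^n}(c_n^{-1}-\epsilon m)N\,du$, where $N(u)$ counts the passages of $\langle u,c\rangle$ from negative to positive values. For small $\epsilon$ the weight is positive. Among curves with given endpoints, an arc of a great circle shorter than a semicircle minimizes $N(u)$ for almost all $u$. Hence the geodesics of $F$ are the great circles.

Let $c(s)$ be a great circle with its round arclength. Put $G(s)=G(c(s),c'(s))$ and $f=1-\epsilon G$. For a metric whose geodesics are straight lines, Berwald's formula \cite{CS} gives $K=(P^2-P')/F^2$ along each affinely parameterized line, where $P=F'/(2F)$. Under central projection from a point of $c$, the affine parameter is $t=\tan s$, and $F=f/(1+t^2)$. Evaluating at $t=0$, we find that every flag with pole $c'$ has curvature
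\[
K=\frac1{f^2}\Big(1-\frac{f''}{2f}+\frac{3f'^2}{4f^2}\Big).
\]
Since $2f(1-f^2)\geq4\epsilon G-6\epsilon^2G^2$, it follows that $K\geq1$ provided that
\begin{equation}\label{e:G}
G''+4G\geq6\epsilon G^2 .
\end{equation}

To verify \eqref{e:G}, extend $m$ to a function $\tilde m$ on $\mathbf R^{n+1}\setminus\{0\}$, homogeneous of degree $-(n+1)$. Let $\Pi$ be the plane of $c$, and for $y\in\Pi\setminus\{0\}$ put
\[
\widetilde G(y)=\int_{\Pi^\perp}\tilde m(y+w)\,dw .
\]
This function is homogeneous of degree $-2$, and the substitution $u=(c'+w)/|c'+w|$ shows that $G(s)=\widetilde G(c'(s))$. Its Laplacian in $\Pi$ at $c'(s)$ is thus $G''+4G$. We may also compute this Laplacian under the integral sign, where the second derivatives in $w$ integrate to zero. The Euclidean Laplacian of $\tilde m$ equals $\Delta m+2(n+1)m$ on $S^n$. So by \eqref{e:m},
\[
G''+4G=\int_{S^n\cap c^\perp}\big(\Delta m+2(n+1)m\big)\langle u,c'\rangle_+^3\,du\geq2Q,
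\qquad Q:=\int_{S^n\cap c^\perp}m\,\langle u,c'\rangle_+^3\,du .
\]
Split the integral defining $G$ at the level $\langle u,c'\rangle=\tau$. This gives $G\leq C\tau^2+Q/\tau^2$ for all $\tau>0$, with $C$ depending only on $n$. Hence $G^2\leq4CQ$, and \eqref{e:G} holds for $\epsilon\leq1/(12C)$.

Finally, let $x$ lie at round distance $r\in(0,\pi)$ from $p$, and let $v$ be the round unit vector at $x$ pointing away from $p$. Then $z(u)=-\langle u,v\rangle\sin r$ for $u\perp x$. Consequently $G(x,v)=0$ and $G(x,-v)>0$. So all meridians from $p$ to $-p$ have length $\pi$, and $d(p,-p)=\pi$. The meridians from $-p$ to $p$ have a common length less than $\pi$. They therefore have a conjugate point before time $\pi$, and $K\not\equiv1$.
\end{proof}

\section{Topological Applications}

\subsection{A lemma of Hilbert}
The following fact goes back to Hilbert's proof of Minkowski's inequality. We include the short argument.

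\begin{lemma}\label{l:hilbert}
Let $k$ and $f$ be smooth functions on $\mathbf R^n\setminus\{0\}$, positively homogeneous of degree one. Regard their Hessians at $\eta$ as forms on $\mathbf R^n/\mathbf R\eta$. Suppose that $k>0$, that $D^2k$ is positive definite, and that $\mathsf S=(D^2k)^{-1}D^2f$ has trace zero everywhere. Then $f$ is linear.
\end{lemma}

\begin{proof}
It is enough to show that $\mathsf S=0$, which is immediate for $n=2$. Let $n\geq3$, and let $\mathcal D$ denote the mixed discriminant. The mixed volume
\[
\mathsf V(f_1,\dots,f_n)=\frac1n\int_{S^{n-1}}f_1\,\mathcal D(D^2f_2,\dots,D^2f_n)
\]
is symmetric in its arguments \cite[Section 5.3]{Sc}. This holds for all smooth $f_i$, since they are differences of support functions. Up to positive constant factors,
\[
\mathsf V(f,f,k,\dots,k)=\int f\,\tr\mathsf S\,\det D^2k,
\]
\[
\mathsf V(k,f,f,k,\dots,k)=\int k\,\big((\tr\mathsf S)^2-\tr\mathsf S^2\big)\det D^2k .
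\]
The first integral vanishes, and hence so does the second. As $\mathsf S$ is self-adjoint with respect to $D^2k$, this forces $\mathsf S=0$.
\end{proof}

\subsection{Proof of Theorem \ref{t:sphere}}
By Proposition \ref{p:edge}, $p$ is a pole and $A(p)=q$. We use the functions of Section 3 with $x_*=p$. Their construction and formula \eqref{e:hess} did not require $K\geq1$.

Fix $X\in T_pM$ and a curve $x(s)$ with $x(0)=p$ and $x'(0)=X$. Put $h_s=h_{x(s),\pi}$, so that $h_0=0$, and let $f=\partial_sh_s|_{s=0}$. We claim that $f$ is linear.

Let $\eta$ be a unit covector at $q$. Let $\gamma_s$ be the geodesic from $x(s)$ whose covector at time $\pi$ is a positive multiple of $\eta$ in the chart. In parallel frames depending smoothly on $s$, its curvature matrix is
\[
R_s(t)=I+s\dot R(t)+O(s^2),\qquad 0\leq t\leq\pi .
\]
Since $\tr R_s\geq n-1$ for both signs of $s$, we have $\tr\dot R=0$. Variation of constants in the Jacobi equation gives
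\[
B_s(\pi)=s\dot B+O(s^2),\qquad \dot B=\int_0^\pi\dot R(t)\sin^2t\,dt ,
\]
and so $\tr\dot B=0$.

For $b\in\ker\eta$ write $b^\flat=g_{\gamma_0'(\pi)}(b,\cdot)$. The last term of \eqref{e:hess} is $O(s^2)$. Differentiating that formula at $s=0$ yields
\[
D^2f(b^\flat,b^\flat)=\langle b,\dot Bb\rangle
\]
at $\eta$. Let $k$ be the dual norm $F^*$ at $q$. The covectors $b^\flat$ form the tangent space of $\{k=1\}$ at $\eta$, and $D^2k(b^\flat,b^\flat)=\langle b,b\rangle$. Thus $(D^2k)^{-1}D^2f$ has trace $\tr\dot B=0$, and the claim follows from Lemma \ref{l:hilbert}.

By \eqref{e:dh}, $f(\lambda\,\xi_{\Psi_p(v)})=\lambda\,\xi_v(X)$ for $\lambda>0$. Since $X$ is arbitrary, the map $\lambda\,\xi_{\Psi_p(v)}\mapsto\lambda\,\xi_v$ from $T_q^*M$ to $T_p^*M$ is linear. It preserves the dual norms, so it is the transpose of a linear isometry $L:T_pM\to T_qM$. Then $\xi_{\Psi_p(v)}(Lv)=\xi_v(v)=1$, which implies that $\Psi_p(v)=Lv$.

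Now let $D=\{w\in T_pM:F(w)<\pi\}$, and consider the maps
\[
D\to M\setminus\{q\},\quad w\mapsto\gamma_w(1),
\qquad\qquad
D\to M\setminus\{p\},\quad w\mapsto\gamma_{Lw}(-1).
\]
By Proposition \ref{p:edge} they are bijective, and they are diffeomorphisms away from the origin. The exponential map is of class $C^1$ at the origin, with invertible differential \cite[Section 5.3]{BCS}. So both maps are $C^1$ diffeomorphisms.

For a unit vector $v$ we have $\gamma_v(t)=\gamma_{Lv}(t-\pi)$. The transition map is therefore $tv\mapsto(\pi-t)v$. Hence $M$ is $C^1$ diffeomorphic to the double of the smooth convex body $\{F\leq\pi/2\}\subset T_pM$, and this double is the standard sphere. Smooth manifolds that are $C^1$ diffeomorphic are diffeomorphic, which completes the proof. \qed

\subsection{Projective spaces}

\begin{corollary}
Let $(M,F)$ be complete and reversible with $K\geq1$, and not simply connected. Suppose that at some point every noncontractible loop has length at least $\pi$. Then $(M,F)$ is isometric to $\mathbb{RP}^n$ with its Riemannian metric of constant curvature $1$.
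\end{corollary}

\begin{proof}
Let $\tilde p$ be a lift of the point to the universal cover. Every nontrivial deck transformation moves $\tilde p$ a distance of at least $\pi$. By Theorem \ref{t:main} the cover is the unit sphere, and every nontrivial deck transformation sends $\tilde p$ to $-\tilde p$. So the deck group has order two. It acts freely by isometries, and hence it is $\{\pm I\}$.
\end{proof}

\end{document}
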